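# Metrical Task Systems under Bounded Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem, introduced by Burley and Irani, of designing the best deterministic online algorithm for a given metric space and a given finite set of tasks. They proved that exact design is PSPACE-hard, and that on the uniform metric with $n$ points a polynomial-time algorithm comes within a factor $O(\log n)$ of the optimal competitive ratio. We settle the complexity of the optimal ratio: for every fixed rational $r>1$, deciding whether it is at most $r$ is EXPTIME-complete. For $r<2$ this already holds on the uniform metric. We then show that, if one-way functions exist, the logarithmic guarantee does not extend to general metrics. On some ultrametrics with three distances, every efficient deterministic algorithm is worse than the optimal one by a factor $n^{\Omega(1)}$.

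## 1 Introduction

Metrical task systems, introduced by Borodin, Linial and Saks [4], are a standard model of online decision making. An algorithm occupies a point of a finite metric space and receives tasks one at a time. It may move before serving each task, and it pays both for the move and for the service. When all tasks are allowed, the best deterministic competitive ratio on $n$ points is $2n-1$, whatever the metric.

Concrete problems allow only a few tasks, and their ratios can be much smaller. For instance, a device with many power modes receives just two kinds of task, busy and idle, and can be managed with a constant ratio (see [6]). Burley and Irani [7] therefore made the set of tasks part of the instance. Each system $\mathcal S$ then has its own optimal ratio $c(\mathcal S)$, and one may hope to derive a good online algorithm automatically from the description of $\mathcal S$.

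Their work leaves two questions. First, they showed that determining the behaviour of an optimal algorithm is PSPACE-hard, whereas the known method for computing $c(\mathcal S)$ takes exponential time. *What is the exact complexity of the optimal ratio?* Second, they gave a polynomial-time $O(\log n\cdot c(\mathcal S))$-competitive algorithm for uniform metrics. *Is a comparable guarantee possible on every metric?* To our knowledge, both questions have remained open. This paper answers the first unconditionally, and answers the second negatively under the assumption that one-way functions exist.

**Related Works & Contributions.** The exponential upper bound comes from mean-payoff games and the algorithm of Zwick and Paterson [21]. Bubeck and Rabani [6], and more recently Gan, Sun and Umboh [14], bound the worst ratio among systems with a given number of tasks, rather than the ratio of a given system. Chen, Ye and Zhang [8] ask in general terms how hard it is to derive optimal online algorithms.

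Computational limits on online algorithms are known in other settings. These include online set cover [16] and mistake-bound learning, where Blum [3] obtained a separation from one-way functions. Another line of work studies optimal policies for stochastic inputs [9, 18], which is a different benchmark from ours.

We prove that comparing $c(\mathcal S)$ with any fixed rational $r>1$ is EXPTIME-complete (Theorem 1). In particular, no polynomial-time algorithm computes the optimal ratio. We then construct systems on which efficient algorithms lose a polynomial factor, even after unlimited preprocessing (Theorem 6). The loss is never more than $2n-1$, by the algorithm of [4], so this bound is optimal up to the exponent. Table 1 summarises the results.

| | uniform metrics | general metrics |
|---|---|---|
| deciding $c(\mathcal S)\le r$ | **EXPTIME-c** for each $1<r<2$ | **EXPTIME-c** for each $r>1$ |
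| worst-case loss of efficient algorithms | $O(\log n)$ [7] | $\boldsymbol{n^{\Theta(1)}}$, given one-way functions |

*Table 1: Complexity results for task systems. New results are in bold.*

## 2 Task systems

**Syntax.** A *task system* is a tuple $\mathcal S=(X,d,T,x_0)$. Here $(X,d)$ is a metric space with $n$ points and rational distances, $T$ is a finite set of *tasks* $\tau\colon X\to\mathbb Q_{\ge0}$, and $x_0\in X$ is the initial point. All data are listed explicitly. The metric is *uniform* if all non-zero distances are $1$.

**Semantics.** A *schedule* for $\sigma=\tau_1\cdots\tau_L\in T^*$ is a sequence of points $x_1,\dots,x_L$. Its cost is $\sum_t\big(d(x_{t-1},x_t)+\tau_t(x_t)\big)$, and $\mathrm{OPT}(\sigma)$ is the least cost of a schedule. An online algorithm, always deterministic in this paper, chooses $x_t$ as a function of $\tau_1\cdots\tau_t$. It is *$r$-competitive* if its cost is at most $r\cdot\mathrm{OPT}(\sigma)+\beta$ for all $\sigma$, for some *additive constant* $\beta$. We write $c(\mathcal S)$ for the infimum of the $r\ge1$ for which such an algorithm exists.

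**Work functions.** Let $w_0(x)=d(x_0,x)$ and $w_t(x)=\min_y\big(w_{t-1}(y)+\tau_t(y)+d(y,x)\big)$. We use three standard consequences of this recurrence:
$$\mathrm{OPT}(\tau_1\cdots\tau_t)=\min w_t,\qquad |w_t(x)-w_t(y)|\le d(x,y),\qquad w_t\le w_{t-1}+\tau_t .\tag{1}$$

**Example.** Take two points at distance $1$, with tasks $(1,0)$ and $(0,1)$. An adversary can make any algorithm pay at least $1$ per task, while the better stationary schedule pays about $1/2$ per task. So $c(\mathcal S)\ge2$. Conversely, consider the algorithm that moves whenever its point is charged. Two consecutive moves span an interval in which both points are charged, and every schedule pays at least $1$ there. Hence $c(\mathcal S)=2$, which is below the unrestricted ratio $3$.

## 3 Solving task systems

The *threshold problem for $r$* asks, given $\mathcal S$, whether $c(\mathcal S)\le r$.

**Theorem 1.** *For every rational $r>1$, the threshold problem for $r$ is EXPTIME-complete. It is hard even when all distances and costs belong to a finite set depending only on $r$. For $r<2$, it is hard on uniform metrics.*

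We recall the argument for membership. Scale all distances and costs to integers. The *offset* $w_t-\min w_t$ then takes at most exponentially many values. Consider the game on pairs (point, offset) in which the adversary picks a task and the algorithm picks a point. The weight of a step is the algorithm's cost minus $r$ times the increase of $\min w_t$.

This mean-payoff game has positional optimal strategies [11]. It can be solved in time polynomial in its size and its largest integer-scaled weight [21], hence in exponential time. If its value is at most $0$, an optimal strategy admits no reachable positive cycle, so it is $r$-competitive. If its value is $\nu>0$, the adversary forces cost at least $r\cdot\mathrm{OPT}+\nu t-O(1)$ after $t$ tasks. Since $\mathrm{OPT}=O(t)$, we then have $c(\mathcal S)>r$.

The theorem also limits how succinct an optimal algorithm can be. A *circuit algorithm of size $s$* keeps $s$ bits of memory. A Boolean circuit of size $s$ maps the memory and the current task to the next memory and the next point.

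**Corollary 2.** *Let $1<r<2$ be rational. If every uniform system with $c(\mathcal S)\le r$ has an $r$-competitive circuit algorithm of size polynomial in that of $\mathcal S$, then* EXPTIME = PSPACE.

*Proof.* A circuit algorithm is $r$-competitive exactly when the weighted graph of triples (memory, point, offset) has no reachable positive simple cycle. Such a cycle can be guessed in polynomial space. Trying all circuit algorithms of the given size would therefore solve the threshold problem in PSPACE. ∎

We now turn to hardness. The additive constant lets an algorithm disregard any finite prefix, and an adversary may issue tasks in any order. We therefore need a hard game with no initial configuration and no control states. The reductions are as follows:
$$\text{formula game}\ \xrightarrow{\text{Lem. 3}}\ \text{controlled flip game}\ \xrightarrow{\text{Lem. 4}}\ \text{flip game}\ \xrightarrow{\text{Lem. 5}}\ \text{threshold problem}.$$
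Full proofs are in Appendix A.

**The formula game.** An instance consists of a CNF formula $\Phi$, a division of its variables between Prover and Disprover, an initial valuation and a first player. The players alternate, each changing at most one of their own variables. Prover wins if $\Phi$ is ever true. This is the game $G_6$ of Stockmeyer and Chandra [19], who proved that deciding the winner is EXPTIME-complete. We use the formulation of Brihaye et al. [5], whose reduction also stores variables in complementary locations and enforces the initial valuation by a gadget.

**Flip games.** A *flip game* has a finite set $V$ of variables and a finite set $Q$ of *questions*. Each question has its own non-empty finite set of *answers*. Each answer $a$ has an *effect* $a(v)\in\{-1,0,1\}$ on each $v\in V$. In every round, Asker picks any question and Answerer picks one of its answers. An *overflow* occurs when two successive non-zero effects on some variable have the same sign. Asker wins if there is never an overflow.

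In a *controlled* flip game, each question also has a source state, and each of its answers has a target state different from that source. Every state is the source of some question. Asker chooses the first question freely. The source of each later question must be the target of the preceding answer.

**Lemma 3.** *From a formula game one can build, in polynomial time, a controlled flip game that is won by Asker if Disprover wins, and by Answerer otherwise.*

*Proof (sketch).* An effect $+1$ writes $1$ in a variable and certifies that it held $0$, and an effect $-1$ does the reverse. The control states run the formula game and require Asker to exhibit a false clause after each move. Answerer may regularly demand a restart from the initial valuation, so the free first question is of no use to Asker. ∎

**Lemma 4.** *From a controlled flip game one can build, in polynomial time, a flip game with the same winner.*

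*Proof (sketch).* We duplicate every state. For each set of at most two states, we add a variable recording whether the current state lies in that set. If Asker disobeys the control, Answerer can enter one such set twice in succession. ∎

**From flip games to task systems.** Fix $r>1$. Put $\gamma=1/r$ if $r<2$, and $\gamma=2/3$ otherwise. Let $\Delta=r\gamma$ and $\kappa=\Delta/(r-1)$. Then
$$\tfrac12<\gamma<1\le\Delta,\qquad \kappa>\gamma,\qquad \kappa+\Delta=r\kappa,\qquad \kappa=r(\kappa-\gamma).\tag{2}$$

Given a flip game, let $X=Q\uplus M$. The set $M$ contains two points $v^+,v^-$ for each variable, and enough further points that $|M|>r/(1-\gamma)$. Distinct points of $M$ are at distance $1$, and all other pairs are at distance $\Delta$. For $r<2$ this is the uniform metric. The initial point is arbitrary. There are two kinds of task.

- For each answer $a$ to a question $q$, the task $\tau_a$ costs $\kappa+\Delta$ at $q$, costs $\kappa\pm\gamma a(v)$ at $v^\pm$, and costs $\kappa$ elsewhere.
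- For each $x\in M$, the task $\chi_x$ costs $1$ at $x$ and $0$ elsewhere.

**Lemma 5.** *For this system, $c(\mathcal S)\le r$ if Asker wins, and $c(\mathcal S)>r$ if Answerer wins.*

*Proof (sketch).* The algorithm asks a question by standing on it. A matching answer costs it $r\kappa$. As long as the effects alternate, no schedule pays less than $\kappa$ per such answer in the long run. An answer to another question may save a schedule $\gamma$, but it saves the algorithm $\Delta=r\gamma$.

An overflow, on the other hand, would shift $w(v^+)-w(v^-)$ by $4\gamma>2$, which (1) forbids. The work function is truncated instead, and this is a permanent saving for the offline player. The tasks $\chi_x$ make it unprofitable for the algorithm to enter $M$. ∎

Since EXPTIME is closed under complement, Theorem 1 follows from the three lemmas.

## 4 Efficient algorithms on general metrics

In view of Theorem 1, it is natural to settle for an approximation of the optimal ratio, as Burley and Irani do on uniform metrics. We now show that efficient algorithms must lose a polynomial factor in general. By one-way functions we mean functions that are one-way against polynomial-size circuits.

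**Theorem 6.** *Assume that one-way functions exist. There are $\delta>0$ and task systems $\mathcal S_\ell$ with $n=n(\ell)\to\infty$ points and at most $2n$ tasks. Their costs lie in $\{0,1\}$, and their metrics are ultrametrics with three non-zero distances, all integers at most $n$. For every polynomial $s$ and all large $\ell$:*

1. *no circuit algorithm of size $s(n)$ is $n^\delta c(\mathcal S_\ell)$-competitive, whatever its additive constant;*
2. *no algorithm whose $t$-th point is computed from the first $t$ tasks by a circuit of size $s(n+t)$ is $n^\delta c(\mathcal S_\ell)$-competitive with additive constant $s(n)$.*

The circuits may depend arbitrarily on $\mathcal S_\ell$. Some restriction on either the memory or the additive constant is necessary. Otherwise, an algorithm could solve the game of Section 3 slowly over a long prefix and charge that prefix to the constant.

The system has $\ell$ distant *stations*. To charge an algorithm that keeps moving within a station, the adversary must spell out a proof. Invalid proofs are expensive for the offline player. One station admits no valid proof, and an unbounded algorithm can compute which one. An efficient algorithm has to search, and the adversary can cheaply change the answer.

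**Sharings.** By [15], our assumption yields a polynomial-time generator $G\colon\{0,1\}^\ell\to\{0,1\}^{\ell^2+1}$ whose output polynomial-size circuits distinguish from uniform only with negligible advantage. By counting, some string $\xi\in\{0,1\}^{\ell^2+1}$ is not of the form $G(s_1)\oplus\dots\oplus G(s_\ell)$. We fix such a $\xi$.

A *sharing* is a tuple $z=(z_1,\dots,z_\ell)$ with $z_1\oplus\dots\oplus z_\ell=\xi$. A *key* for the index $u$ is a preimage of $z_u$ under $G$. Every sharing has an index without a key. This device combines Naor's commitment [17] with the constrained public keys of Bellare and Micali [1].

**Proofs.** We use the following theorem on PCPs of proximity [2, 10]. There is a constant $k$ such that, from a circuit $\Gamma$, one can compute in polynomial time a list of *tests* whose number is a power of two. Each test reads $k$ bits of a string that consists of an input for $\Gamma$ and polynomially many auxiliary bits. Two properties hold:

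- For any input accepted by $\Gamma$, auxiliary bits passing all tests can be computed in polynomial time.
- If a string passes more than half of the tests, its input part is within relative Hamming distance $1/20$ of an accepted input.

Let $\mathrm{Enc}$ be an explicit binary linear code for sharings, with relative distance at least $1/3$ and polynomial length $\eta\ge\ell$. A Reed–Solomon code concatenated with the Hadamard code will do. Let $\Gamma_u$ accept the pairs consisting of $\mathrm{Enc}(z)$, for a sharing $z$, and a key for $u$ in $z$. We call its tests the *$u$-tests*.

By repetition and padding, we may assume that each $u$ has exactly $\theta$ tests, all on strings of the same length $p$. We call these strings *proofs*, and write $y(\Pi)$ for the first $\eta$ bits of a proof $\Pi$. Then:

- **(P1)** From a sharing $z$ and a key for $u$, one can compute in polynomial time a proof $\Pi^u$ that passes all $u$-tests and has $y(\Pi^u)=\mathrm{Enc}(z)$.
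- **(P2)** If $\Pi$ passes more than half of the $u$-tests, then $y(\Pi)$ is within distance $1/10$ of $\mathrm{Enc}(z')$ for a sharing $z'$ in which $u$ has a key.

**Samples.** Put
$$I=[\eta]\times[\theta],\quad K=|I|,\quad W=K\ell p,\quad N=\ell W,\quad m=\lceil20\ln(4N)\rceil .$$
We fix tuples $R_1,\dots,R_N\in I^m$ with the following property.

- **(P3)** Any $K$ tuples with distinct indices together contain more than $19/20$ of the elements of $I$.

Such tuples exist, because random ones fail (P3) with probability at most $N^K2^K(19/20)^{mK}\le2^{-K}$. This use of dispersers, and the representation of local views by points below, come from reductions to the clique problem [13, 20].

**The system $\mathcal S_\ell$.** The points are grouped into stations and cells.

- For $u\in[\ell]$, *station* $u$ consists of the points $(u,j)$ with $j\in[p]$.
- For $i\in[N]$ and $\lambda\in\{0,1\}^m$, the *cell* $C_{i,\lambda}$ has one point for each $\alpha\in(\{0,1\}^k)^m$.

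Distinct points of the same station or cell are at distance $1$. Points of different cells are at distance $\ell$. All other pairs are at distance $N$. The initial point lies in a cell. Since $m=O(\log N)$, we have $N\le n\le\ell^{O(1)}$.

Write $R_i=((j_h,e_h))_{h\le m}$. For a given $u$, the point $\alpha$ of $C_{i,\lambda}$ makes two *claims* for each $h$: that position $j_h$ holds $\lambda_h$, and that the positions read by the $e_h$-th $u$-test hold $\alpha_h$. The point is *$u$-valid* if every $\alpha_h$ passes its test. The tasks are as follows.

- For $u\in[\ell]$, $j\in[p]$ and $b\in\{0,1\}$, the *report* $\rho_{u,j,b}$ costs $1$ at $(u,j)$. It also costs $1$ at each cell point that is not $u$-valid, or that claims for this $u$ that position $j$ holds $1-b$. It costs $0$ elsewhere.
- For each cell, its *sweep* costs $1$ on that cell and $0$ elsewhere.

A proof $\Pi$ *$u$-fits* $C_{i,\lambda}$ if, for every $h$, it has $\Pi_{j_h}=\lambda_h$ and passes the $e_h$-th $u$-test. A point escapes all the reports $\rho_{u,j,\Pi_j}$, $j\in[p]$, exactly when it is $u$-valid and all its claims agree with $\Pi$. Therefore:

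- **(P4)** Some point of a cell has cost $0$ under all the reports $\rho_{u,j,\Pi_j}$, $j\in[p]$, if and only if $\Pi$ $u$-fits that cell.

We first bound the optimal ratio. Full proofs of the next three lemmas are in Appendix B.

**Lemma 7.** *For $\ell\ge7$, we have $c(\mathcal S_\ell)\le13W$.*

*Proof (sketch).* The algorithm first collects proofs at station $1$. The cells that remain cheap determine a sharing, and the algorithm goes to a station that has no key in it. By (P2) and (P3), fewer than $K$ cells remain cheap after this second visit. The algorithm then visits those cells one by one. Each such stage costs it $O(N)$, and costs at least $\ell$ to any schedule that stays among the cells. ∎

**Epochs.** Against an efficient algorithm, the adversary plays in *epochs*. For each epoch it chooses a sharing $z$, a special index $u^*$, and keys for all other indices. While the algorithm's cost in the epoch is below $\ell N/4$, the adversary *inspects* the algorithm's current point and acts as follows.

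- If the point lies in a cell, it issues the sweep of that cell.
- If the point is $(u,j)$ with $u\ne u^*$, it issues $\rho_{u,j,\Pi^u_j}$, with $\Pi^u$ given by (P1).
- If the point lies in station $u^*$, the epoch stops and *fails*.

Each task costs the algorithm at least $1$, so an epoch has at most $\ell N$ tasks.

**Lemma 8.** *Fewer than $\ell/4+1$ stations are inspected in an epoch. From any cell point, some schedule serves the epoch at cost at most $2\ell$ and ends in a cell.*

*Proof (sketch).* The algorithm cannot afford to visit many stations or cells. The schedule stays in a cell that agrees with $\mathrm{Enc}(z)$ and is never swept. ∎

**Lemma 9.** *For every polynomial $s'$ and all large $\ell$, the following holds. If the algorithm's points during an epoch are computed from the tasks of that epoch by circuits of size $s'(\ell)$, then the adversary has a choice for which the epoch does not fail.*

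*Proof (sketch).* Otherwise the algorithm always finds the special index after using at most a quarter of the keys. For some pair of indices, it can then tell which one is special without seeing a key for either. This breaks $G$. ∎

*Proof of Theorem 6.* In case 1, we hardwire the memory at the start of an epoch. This gives circuits of a fixed polynomial size, however many epochs have passed, so Lemma 9 yields arbitrarily many successive epochs that do not fail. In case 2, we hardwire the history instead. Lemma 9 then yields $s(n)+1$ such epochs, since their total length is polynomial.

After $E$ such epochs the algorithm has paid at least $E\ell N/4$, while $\mathrm{OPT}\le2\ell E$ by Lemma 8. Its cost therefore exceeds $(N/16)\,\mathrm{OPT}$ by at least $E\ell N/8\ge E$. This rules out the ratio $N/16$ in both cases. By Lemma 7, $N/16\ge(\ell/208)\,c(\mathcal S_\ell)$. As $n\le\ell^{O(1)}$, there is $\delta>0$ such that $\ell/208\ge n^\delta$ for all large $\ell$. ∎

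## 5 Conclusion

We have shown that deciding the optimal deterministic ratio of a finite task system is EXPTIME-complete. Assuming one-way functions, we have also shown that efficient algorithms can be polynomially far from this ratio, in contrast with the uniform case.

Several questions remain. The margin in Lemma 5 may be exponentially small, so Theorem 1 does not address approximation of the value. The exponent in Theorem 6 is small, and we do not know the best one. Our construction uses three distances, which leaves ultrametrics with two distances open. Finally, $c(\mathcal S_\ell)$ is bounded only by a polynomial in $n$. Our results therefore do not exclude an efficient algorithm whose ratio is polynomial in $c(\mathcal S)$ and $\log n$.

## A Proofs of Section 3

### A.1 From the formula game to controlled flip games: proof of Lemma 3

Controlled flip games are close to multi-dimensional energy games with lower and upper bounds [12]. The additional requirement here is that the starting configuration be free.

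We may assume that $\Phi$ has at least one clause and no empty clause. We describe the control as a program with a separate state for each elementary instruction. There are three such instructions:

- A *choice by Asker* is a state with several questions, each having one answer of effect zero.
- A *choice by Answerer* is a state with one question, having several answers of effect zero.
- $\mathsf{flip}(v,b)$ is a state with one question and one answer. Its effect on $v$ is $2b-1$, and its other effects are zero. We say that it *writes* $b$ in $v$.

We also use three abbreviations:

- $\mathsf{test}(v,b)$ runs $\mathsf{flip}(v,1-b)$ and then $\mathsf{flip}(v,b)$.
- $\mathsf{toggle}(v)$ lets Asker choose between $\mathsf{flip}(v,0)$ and $\mathsf{flip}(v,1)$.
- $\mathsf{set}(v,b)$ lets Asker choose between $\mathsf{flip}(v,b)$ and $\mathsf{test}(v,b)$.

Asker plays for Disprover and Answerer plays for Prover. The program has the following blocks, where $P$ ranges over the two players.

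- **Init.** Run $\mathsf{set}$ on every variable with its initial value. Go to Check$(P)$ for the first player $P$.
- **Check$(P)$.** Asker chooses a clause. For each of its literals, run $\mathsf{test}$ with the value that falsifies it. Answerer then chooses between Init and Move$(P)$.
- **Move$(P)$.** Player $P$ either passes, or chooses one of their variables $v$, in which case $\mathsf{toggle}(v)$ is run. Go to Check for the other player.

The game has polynomial size, and no answer leads back to its own source.

Suppose that Disprover wins. Asker starts at Init and maintains a valuation, initially the given one. In $\mathsf{set}$ and $\mathsf{toggle}$, Asker takes the branch whose first flip changes the current value. Asker follows Disprover's strategy, restarting it at each Init. At every Check the formula is false, and Asker chooses a false clause. Every flip therefore changes the maintained valuation, so the effects on each variable alternate.

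Suppose that Prover wins. Every cycle of the program passes through Answerer's choice at the end of a Check. Answerer can thus bring the play to the beginning of Init, and then never return there. Define the value of a variable as the bit last written in it. After Init, these values form the initial valuation.

From then on, $\mathsf{flip}(v,b)$ causes an overflow unless $v$ has value $1-b$. So, until an overflow occurs, $\mathsf{toggle}(v)$ negates $v$, and $\mathsf{test}(v,b)$ verifies and preserves the value $b$. Following Prover's strategy, Answerer reaches a Check at which $\Phi$ is true. Whichever clause Asker chooses, one of its tests overflows. ∎

### A.2 Removing the control: proof of Lemma 4

We first replace each state $s$ by two copies $(s,0)$ and $(s,1)$. Each copy receives its own copy of every question at $s$. Each answer is replaced by two answers with the same effects, leading to the two copies of its target. The winner is unchanged, and every question now has answers with two different targets.

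For every set $Y$ of at most two states, we add a variable $v_Y$. An answer with source $s$ and target $s'$ has effect $[s'\in Y]-[s\in Y]$ on $v_Y$, where brackets denote truth values in $\{0,1\}$. We then drop the requirement that Asker obey the control.

While Asker obeys the control, the non-zero effects on $v_Y$ are the successive entries into $Y$ and exits from it, so they alternate. A winning strategy for Asker thus remains winning.

If Answerer wins the controlled game, Answerer follows a winning strategy for as long as Asker obeys. Suppose that, after an answer leading from $s_1$ to $s_1'$, Asker picks a question with source $s_2\ne s_1'$. Answerer picks an answer with target $s_2'\ne s_1$. Let $Y=\{s_1',s_2'\}$. No answer leads to its own source, so neither $s_1$ nor $s_2$ belongs to $Y$. Both answers have effect $+1$ on $v_Y$, which is an overflow. ∎

### A.3 From flip games to the threshold problem: proof of Lemma 5

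**Asker wins.** The algorithm simulates a winning strategy and stands on its current question. Reaching the first question costs at most $\Delta$.

Call a task *matching* if it is $\tau_a$ for an answer $a$ to the current question. On a matching task, the algorithm passes $a$ to the strategy and serves the task at the next question. This costs $\kappa+\Delta$, whether or not the question changes. On any other task it stays where it is.

Define $b_t=\kappa$ if the $t$-th task is matching, $b_t=\kappa-\gamma$ if it is another task $\tau_a$, and $b_t=0$ if it is a task $\chi_x$. By (2), the algorithm pays $rb_t$ for the $t$-th task.

Fix a task sequence. Let $E_t(v)$ be the total effect on $v$ of the matching tasks up to time $t$. As there is no overflow, the values $E_t(v)$ either all lie in $\{0,1\}$ or all lie in $\{-1,0\}$. Choose $h(v)=\pm\frac12$ accordingly, so that $|E_t(v)-h(v)|=\frac12$ for all $t$. Define
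$$f_t(v^\pm)=\pm\gamma\,\big(E_t(v)-h(v)\big),\qquad f_t(x)=0\ \text{ at all other points}.$$

In each of the three cases we have $\tau_t(x)\ge b_t+f_t(x)-f_{t-1}(x)$ for every $x$. Moreover $|f_t|\le\gamma/2$, so $f_t(x)-f_t(y)\le d(x,y)$. Every schedule therefore satisfies
$$d(x_{t-1},x_t)+\tau_t(x_t)\ \ge\ b_t+f_t(x_t)-f_{t-1}(x_{t-1}).$$
Summing gives $\mathrm{OPT}\ge\sum_tb_t-1$. Hence the algorithm pays at most $r\cdot\mathrm{OPT}+r+\Delta$.

**Answerer wins.** By König's lemma, a winning strategy forces an overflow within some number $H$ of rounds. Fix any online algorithm. If it stands at $x\in M$, the adversary issues $\chi_x$. If it stands at a question, the adversary treats this question as Asker's move and issues $\tau_a$ for the winning answer $a$. The simulated play is restarted after every task $\chi_x$ and after every overflow. These restarts divide time into blocks of at most $H$ steps.

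Let $A_t$ be the algorithm's total cost and $x_t$ its point. Let $\Psi_t$ be the average of $w_t$ over $M$, and put
$$Z_t=A_t-r\Psi_t+\gamma\,[x_t\in M].$$

On a task $\chi_x$, the algorithm pays at least $1$, and $\Psi$ grows by at most $1/|M|$ by (1). So $Z$ grows by at least $1-\gamma-r/|M|>0$.

On a task $\tau_a$, the algorithm starts in $Q$. It pays $\kappa+\Delta$ if it ends in $Q$, and at least $\kappa+\Delta-\gamma$ if it ends in $M$. The average of $\tau_a$ over $M$ is $\kappa$. By (1) and (2),
$$Z_t-Z_{t-1}\ \ge\ r\big(\kappa-(\Psi_t-\Psi_{t-1})\big)\ \ge\ 0 .\tag{3}$$

Now consider a block that ends with an overflow on $v$. Take the $L$ consecutive steps from the first of the two offending answers to the second. Let $w$ and $w'$ be the work functions before and after these steps. By symmetry, assume that their total effect on $v$ is $+2$. By (1),
$$w'(v^-)\le w(v^-)+L\kappa-2\gamma,\qquad w'(v^+)\le w'(v^-)+1,\qquad w(v^-)\le w(v^+)+1 .$$
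It follows that
$$w'(v^+)+w'(v^-)\ \le\ w(v^+)+w(v^-)+2L\kappa-(4\gamma-2).$$
On the other points of $M$, the work function grows by at most $L\kappa$ on average. Summing (3), we find that $Z$ grows by at least $r(4\gamma-2)/|M|>0$ over these steps.

Thus $Z$ never decreases, and in every block it grows by a positive amount independent of the algorithm. Since $\Psi_t\ge\mathrm{OPT}$, there is $\varepsilon>0$, also independent of the algorithm, such that $A_t\ge r\cdot\mathrm{OPT}+\varepsilon t-O(1)$. Finally $\mathrm{OPT}\le(\kappa+\Delta)t$, so $c(\mathcal S)\ge r+\varepsilon/(\kappa+\Delta)>r$. ∎

## B Proofs of Section 4

### B.1 The unbounded algorithm: proof of Lemma 7

To *wait* at a point means to serve tasks there until one of them charges it. A wait has service cost $1$. A time interval *covers* a station or a cell if each of its points is charged by some task of the interval. A schedule that stays in a covered set throughout the interval pays at least $1$ during it, because it either moves or is charged.

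**Rounds.** A *round at station $u$* waits at $(u,1),\dots,(u,p)$ in turn. Apart from reaching the station, it costs at most $2p$, and it covers the station. Only $\rho_{u,j,0}$ and $\rho_{u,j,1}$ charge $(u,j)$, so the tasks that end the waits spell out a proof $\Pi$. By (P4), the round covers every cell that $\Pi$ does not $u$-fit.

A *round in a cell* repeatedly waits at a point of the cell that has not yet been charged in this round, until no such point is left. Each wait ends with a task that is new in this round, and a sweep of the cell ends the round. There are thus at most $2\ell p+1$ waits. Apart from reaching the cell, the round costs at most $6\ell p$. This marking argument, and the counting of covering rounds below, are as in [6].

**Stages.** A *stage* has three steps.

1. Perform $2\ell$ rounds at station $1$. A cell *survives* if fewer than $\ell$ of these rounds cover it. Choose an index $u$ as described below.
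2. Perform $K\ell$ rounds at station $u$. A survivor *persists* if fewer than $\ell$ of these rounds cover it.
3. Perform $\ell$ rounds in each persistent cell.

To choose $u$, note that any two survivors, equal or not, are both uncovered in some round of step 1. A single proof therefore $1$-fits both. Consequently the labels of the survivors never assign different bits to the same position. So there is $y^\circ\in\{0,1\}^\eta$ with $y^\circ_{j_h}=\lambda_h$ for every survivor $C_{i,\lambda}$ and every $h$. In particular, distinct survivors have distinct indices $i$. Let $z$ be a sharing whose encoding is nearest to $y^\circ$, and let $u$ be an index without a key in $z$.

We claim that fewer than $K$ cells persist. Suppose not, and take $K$ persistent cells. At most $K(\ell-1)$ rounds of step 2 cover any of them, so the proof $\Pi$ of some round $u$-fits all $K$. By (P3), their tuples involve more than $19/20$ of the positions in $[\eta]$ and more than $19/20$ of the tests.

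Hence $y(\Pi)$ is within distance $1/20$ of $y^\circ$. By (P2), it is also within distance $1/10$ of $\mathrm{Enc}(z')$ for a sharing $z'$ in which $u$ has a key. So $\mathrm{Enc}(z')$ is within distance $3/20$ of $y^\circ$, and by the choice of $z$ so is $\mathrm{Enc}(z)$. The two codewords are at distance at most $3/10<1/3$, which gives $z=z'$. This contradicts the choice of $u$ and proves the claim.

A stage has at most three moves of length $N$ and at most $K$ moves between cells. For $\ell\ge7$, its cost is therefore at most
$$3N+K\ell+(2\ell+K\ell)\,2p+K\ell\cdot6\ell p\ \le\ 9N+7W\ \le\ 10N .$$
Every cell is covered by at least $\ell$ disjoint rounds of the stage. A schedule that stays among the cells throughout the stage thus pays at least $\ell$, whether or not it changes cells.

**Phases.** The algorithm repeats *phases*. A phase consists of $W$ stages, followed by $N$ rounds at each station. Complete or not, it costs at most
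$$10NW+\ell(N+2pN)\le13NW .$$

During a complete phase, a schedule does one of three things. It makes a move of length $N$, or it stays in one station and pays at least $N$, or it stays among the cells and pays at least $W\ell=N$. The algorithm's total cost is therefore at most $13W\cdot\mathrm{OPT}+13NW$. ∎

### B.2 The offline cost of an epoch: proof of Lemma 8

All inspections take place while the algorithm has paid less than $\ell N/4$ in the epoch. Travelling between two stations costs at least $N$. So the sequence of inspected stations changes fewer than $\ell/4$ times, which proves the first statement.

Travelling between two cells costs at least $\ell$, so fewer than $N/4+1\le N$ cells are swept. For each $i\in[N]$, exactly one label $\lambda$ agrees with $\mathrm{Enc}(z)$ on the positions of $R_i$. One of these $N$ cells, say $C$, is never swept. By (P1), $\Pi^u$ $u$-fits $C$ for every $u\ne u^*$. By (P4), $C$ contains a point $x^u$ that is not charged by any report with index $u$ issued in this epoch.

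The schedule stays in $C$ and serves each report with index $u$ at $x^u$. It enters $C$ at the point needed for the first report, at cost at most $\ell$. It then makes fewer than $\ell/4$ moves of length $1$ and pays no service cost. The total is at most $2\ell$. ∎

### B.3 Hiding the special index: proof of Lemma 9

Suppose that the epoch fails for every choice of the adversary. For $u\in[\ell]$, let $\mathcal E_u$ be the following experiment. Draw independent uniform keys $s_v$ for all $v\ne u$, and set $z_v=G(s_v)$. Choose $z_u$ so that $z$ is a sharing, and run the epoch with special index $u$.

For $v\ne u$, let $P(u,v)$ be the probability that station $v$ is inspected in $\mathcal E_u$. The experiment always ends by inspecting station $u$, so Lemma 8 gives $\sum_{v\ne u}P(u,v)\le\ell/4$. By averaging, for $\ell\ge4$ there are $u\ne v$ with
$$P(u,v)+P(v,u)\ \le\ \frac{\ell}{2(\ell-1)}\ \le\ \frac23 .$$

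Draw uniform keys for all indices other than $u$ and $v$. Let $\xi'$ be the exclusive-or of $\xi$ and their images under $G$. Define a circuit $D$ on inputs $\zeta\in\{0,1\}^{\ell^2+1}$ as follows. It completes the sharing with $z_u=\zeta$ and $z_v=\xi'\oplus\zeta$. It simulates the epoch until the epoch ends or one of the stations $u,v$ is inspected. It accepts exactly when it stops on inspecting station $u$.

The simulation needs no key for $u$ or $v$. It has at most $\ell N$ steps, the proofs are computed by (P1), and the system has polynomial size. So the size of $D$ is bounded by a polynomial in $\ell$ that depends only on $s'$.

Let $s$ be a uniform key. For $\zeta=G(s)$, the circuit simulates $\mathcal E_v$ and accepts with probability $P(v,u)$. For $\zeta=\xi'\oplus G(s)$, it simulates $\mathcal E_u$ and accepts with probability $1-P(u,v)$. We can therefore fix the other keys, and with them $\xi'$, so that
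$$\Pr_s\big[D(\xi'\oplus G(s))=1\big]-\Pr_s\big[D(G(s))=1\big]\ \ge\ \frac13 .$$

The circuits $D$ and $\zeta\mapsto D(\xi'\oplus\zeta)$ accept a uniform input with the same probability. Hence one of them distinguishes $G(s)$ from uniform with advantage at least $1/6$. For all large $\ell$, this contradicts the security of $G$. ∎
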